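\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\def\bF{\mathbf{F}}
\def\bK{\mathbf{K}}
\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}
\def\bV{\mathbf{V}}
\def\bZ{\mathbf{Z}}
\def\un{\mathbf{1}}
\def\cA{\mathscr{A}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}
\def\cK{\mathscr{K}}
\def\cL{\mathscr{L}}
\def\cT{\mathscr{T}}
\def\cW{\mathscr{W}}
\def\cZ{\mathscr{Z}}
\def\hH{\widehat{\mathscr{H}}}
\def\es{\varnothing}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Ch}{Ch}
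\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\title{Parabolic and unreduced universal Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove universal Koszul duality between bi-Whittaker monodromic sheaves and parabolic K-motives, for every Kac--Moody root datum and every commutative coefficient ring. This confirms an expectation of Eberhardt and Eteve, and removes the hypotheses on the root datum from their theorem and from Taylor's. For reductive groups we lift the duality to unreduced K-motives, after inverting the order of the Weyl group. The higher K-theory of the ground field then appears as the coefficient spectrum of the sheaves.
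\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the complex Kac--Moody group of an arbitrary root datum. Let $B = TN$ be its standard Borel, $\Lambda$ the coweight lattice, and $(W,S)$ the Weyl group. Let $\check G$ be the Langlands dual group over an algebraically closed field $F$ of characteristic zero. The letters $I$ and $J$ denote subsets of $S$ that generate finite subgroups $W_I$ and $W_J$. The corresponding parabolics are $P_I \subset G$ and $\check P_I \subset \check G$.

Our coefficient ring $k$ is a connective $E_\infty$-algebra over the K-theory spectrum $\bK(F)$. Through the rank map $\bK(F) \to \bZ$, this includes all ordinary commutative rings. Put $R \coloneqq k[\Lambda]$.

We compare two families of categories with convolution. The first, $\cW_{I,J}$, consists of sheaves of $k$-modules on $G$ with arbitrary torus monodromy, that are Whittaker for $I$ on the left and for $J$ on the right. The second, $\cK_{I,J}$, consists of K-motives on $\check P_I \backslash \check G / \check P_J$, with scalars extended from $\bK(F)$ to $k$. They are defined in \ref{DefW} and \ref{DefK}. For $I = J = \es$ they are the universal monodromic Hecke category and the K-motivic Hecke category.

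\subsection{Koszul duality}
Let $\Xi_I \in \cW_{\es,\es}$ be the big tilting sheaf on $P_I$, obtained by averaging a Whittaker sheaf.

\begin{theorem}\label{Main}
Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{CaseA} $k$ is an ordinary commutative ring, and $G$ is arbitrary; or
\item\label{CaseB} $G$ is reductive, and $|W|$ is invertible in $\pi_0 k$.
\end{enumerate}
Then there are $k$-linear equivalences $\cW_{I,J} \simeq \cK_{I,J}$, which assemble into a monoidal equivalence
\[\bigoplus_{I,J} \cW_{I,J} \simeq \bigoplus_{I,J} \cK_{I,J}.\]
For $I = J = \es$ it matches the standard objects, and sends each $\Xi_{I'}$ to the constant motive on $\check P_{I'}/\check B$.
\end{theorem}

Taylor \cite{Tay} treated the case $I = J = \es$ for reductive groups with connected center and field coefficients. This proved a conjecture of Eberhardt \cite{Eb}, which uncompletes the dualities of \cite{BGS, BY}. Eberhardt and Eteve \cite{EE1} made the equivalence monoidal and integral, and extended it to Kac--Moody groups. They assume that the simple coroots are linearly independent and that each simple root $\Lambda \to \bZ$ is surjective. This excludes $\SL(2)$, as well as loop groups without central extension.

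In \cite{EE2} they describe $\cK_{I,J}$ by singular Soergel bimodules, when $\check G$ has independent simple roots and free fundamental group. Both \cite[\S 1]{EE1} and \cite[\S 1]{EE2} predict a duality with bi-Whittaker sheaves and leave it open. Case \ref{CaseA} proves it for the Kac--Moody group of any root datum. We do not treat the disconnected groups that \cite{EE2} also allows.

The theorems of \cite{EE1, EE2} concern \emph{reduced} K-motives, which is the case $k = \bZ$. Reduction discards the higher K-groups of $F$ and forces formality. Case \ref{CaseB} applies to $k = \bK(F)[1/|W|]$, so it restores these groups. To our knowledge it is the first Koszul duality for unreduced K-motives in which they do not vanish.

\subsection{The Endomorphismensatz}
Let $\bV \colon \cW_{\es,\es} \to \Mod(k)$ be Soergel's functor, defined in \ref{SoergelObject}. Let $\Sigma$ range over the closed finite unions of Schubert cells in $\check G/\check B$, and write $\KH$ for homotopy K-theory.

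\begin{theorem}\label{Endo}
In both cases of Theorem \ref{Main},
\[\End(\bV) \simeq \varprojlim_\Sigma \big(\KH^{\check T}(\Sigma) \otimes_{\bK(F)} k\big).\]
If $G$ is reductive then $\bV$ is corepresented by $\Xi \coloneqq \Xi_S$, and there is an isomorphism of ring spectra $\End(\Xi) \simeq \bK^{\check T}(\check G/\check B) \otimes_{\bK(F)} k$.
\end{theorem}

If $k$ is an ordinary ring and $G$ is reductive with connected center, the right side is $R \otimes_{R^W} R$, see \cite{KK}. For a field this recovers the main theorem of \cite{Tay}, which uncompletes \cite{So}. In case \ref{CaseB} the big tilting sheaf recovers the whole equivariant K-theory spectrum of the dual flag variety, with $|W|$ inverted.

\subsection{Proof outline}
We first isolate axioms that both Hecke categories satisfy. Over $\bZ$, they imply a description by Soergel bimodules. Following Abe \cite{Abe}, our bimodules remember a generic grading by $W$. This makes the hypotheses on the root datum unnecessary, and a duality argument replaces Hartogs' lemma.

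Our Whittaker condition is a real form of the Kirillov model of \cite{GL}, see also \cite{San, CHS}. The use of a Kirillov model was suggested in \cite{EE1}. We replace the scaling group by $\bR_{>0}$ and use the half-line idempotent of Tamarkin \cite{Tam}, see also \cite{Sch}. Then all the $\cW_{I,J}$ are full subcategories of one monoidal category of sheaves. An adjunction modeled on \cite{BBM} reduces case \ref{CaseA} to matching the coalgebras $\Xi_I$. Universal monodromic Whittaker categories for loop groups also appear in \cite{DT}, where they are compared with coherent sheaves.

For case \ref{CaseB} we lift the equivalence up the Postnikov tower of $k$. The obstructions are endomorphisms of the unit in the Drinfeld center, as in Davydov--Yetter theory \cite{ENO, GHS} and in \cite{Fr}. An analog of the Becker--Gottlieb transfer shows that they are detected on the maximal torus, where the two sides visibly agree.

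\subsection{What remains open}
The natural common strengthening of \ref{CaseA} and \ref{CaseB} is the duality for $k = \bK(F)$ and arbitrary $G$. We neither prove nor disprove it. Our transfer needs $W$ to be finite and divides by its order.

\section{Universal Hecke categories}

Here we axiomatize the Hecke category and prove a Struktursatz for it.

Categories are $\infty$-categories, and stable ones are idempotent complete. For small stable categories, ``generated'' means as a thick subcategory. We write $\Hom$ for mapping spectra and $\Hom^0$ for their $\pi_0$. Let $\alpha_s \in \Lambda$ be the simple coroots. Let $R_w$ be the bimodule $R$ with left action twisted by $w^{-1}$.

\begin{definition}
A \emph{universal Hecke category} over $k$ is a $k$-linear stable monoidal category $(\cH, *, \un)$, with an isomorphism of $E_2$-algebras $\End(\un) \simeq R$, generated by objects $\Delta_w$ for $w \in W$ that satisfy the following.
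\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\Delta_1 = \un$, and $\Delta_v * \Delta_w \simeq \Delta_{vw}$ when lengths add. If $w \neq 1$ then $\Hom(\Delta_w, \un) \simeq 0$.
\item\label{H2} Each $\Delta_s$ is invertible, and its inverse $\nabla_s$ fits into a triangle
\[\Delta_s \to \nabla_s \to \un/(1 - e^{\alpha_s}).\]
\item\label{H3} Conjugation by $\Delta_s$ acts on $\End(\un)$ by $s$, up to homotopy of $E_2$-algebra maps over $k$.
\end{enumerate}
A \emph{Soergel object} is an object $\chi$ of a right $\cH$-module, such that $\End(\un) \to \End(\chi)$ is an isomorphism and $\chi * \Delta_s \simeq \chi$ for all $s$.
\end{definition}

A Soergel object generates a copy of $\Perf(R)$ that is stable under $\cH$. Therefore $\bV \coloneqq \Hom(\chi, \chi * -)$ is a monoidal functor to $R$-bimodules. When $k$ is discrete, \ref{H3} gives $\bV(\Delta_s) \simeq \bV(\nabla_s) \simeq R_s$.

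Put $\nabla_w \coloneqq (\Delta_{w^{-1}})^{-1}$. Let $\cH_I \subset \cH$ be generated by the $\Delta_w$ with $w \in W_I$.

\subsection{Tilting objects}
As in \cite{Tay}, define $\Xi_s \coloneqq \fib(\nabla_s \oplus \un \to \un/(1 - e^{\alpha_s}))$. There are triangles
\beq\label{Triangles} \Delta_s \to \Xi_s \to \un \qquad \text{and} \qquad \un \to \Xi_s \to \nabla_s. \eeq
Hence $\Xi_s$ is dualizable, and its dual fits into triangles of the same form. Let $\Tilt \subset \cH$ consist of summands of finite sums of products of the $\Xi_s$. A standard (resp.\ costandard) filtration is a finite filtration whose graded pieces are unshifted $\Delta_w$ (resp.\ $\nabla_w$).

\begin{lemma}\label{Flags}
In a universal Hecke category:
\begin{enumerate}
\item\label{Flags1} $\Hom(\Delta_v, \nabla_w)$ is free of rank one over $R$ if $v = w$, and vanishes otherwise.
\item\label{Flags2} Products of the $\Xi_s$ and their duals admit standard and costandard filtrations.
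\item\label{Flags3} $\Tilt$ generates $\cH$, and its mapping spectra are projective $R$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{Flags1} induct on $\ell(w)$, starting from \ref{H1}. If $ws < w$ then $\Hom(\Delta_v, \nabla_w) \simeq \Hom(\Delta_v * \Delta_s, \nabla_{ws})$. We claim this equals $\Hom(\Delta_{vs}, \nabla_{ws})$, which is clear if $vs > v$. If $vs < v$ there is a triangle $\Delta_v * \Delta_s \to \Delta_{vs} \to \Delta_v/(1 - e^{\alpha_s})$. Its last term has no maps to $\nabla_{ws}$ by induction, because $v \neq ws$.

By \eqref{Triangles}, $\Xi_s * \Delta_w$ is an extension of $\Delta_w$ and $\Delta_{sw}$ in some order. Use the first triangle if $sw > w$ and the second if $sw < w$. The same holds for costandards, and for the dual of $\Xi_s$. This proves \eqref{Flags2}. It also shows that the product along a reduced word for $w$ contains $\Delta_w$ once, and otherwise only shorter standards. Now \eqref{Flags3} follows by induction and \eqref{Flags1}.
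\end{proof}

We use the following standard facts about weight structures. \emph{Reduction} means base change along $k \to \pi_0 k$.

\begin{lemma}\label{Weights}
Let $\cC$ be a $k$-linear stable category, generated by an idempotent complete additive subcategory $\cT$ with connective mapping spectra. Call the objects of $\cT$ tilting.
\begin{enumerate}
\item\label{W1} $X$ is tilting if and only if $\Hom(X,Y)$ and $\Hom(Y,X)$ are connective for all tilting $Y$.
\item\label{W2} $\cC$ is the free stable category on $\cT$, compatibly with monoidal and module structures. If $\cT$ has discrete mapping spectra then $\cC \simeq \Ch^b(\cT)$.
\item\label{W3} An object is tilting if and only if its reduction is, and reduction does not change the homotopy category of $\cT$. A $k$-linear functor between two such categories is an equivalence if its reduction is an equivalence that matches the tilting objects.
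\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{Bo}, $\cT$ is the heart of a bounded weight structure, which gives \eqref{W1}. For \eqref{W2} see \cite{Sos, Ao}. The mapping spectra of $\cC$ are bounded below, and reduction preserves the lowest nonzero homotopy group of such a module. This gives \eqref{W3}.
\end{proof}

\subsection{Generic grading}\label{Generic}
Suppose $k \subset \bQ$. Let $Q$ be obtained from the domain $R$ by inverting $1 - e^\beta$ for all real coroots $\beta$. These elements are nonzero for any root datum.

By \ref{H3} the objects $\Delta_w/(1 - e^\beta)$ generate a two-sided ideal. The quotient $\cH_Q$ is monoidal, with mapping spectra $\Hom(X,Y) \otimes_R Q$. In it $\Delta_s \simeq \nabla_s$. Hence $\Delta_w \simeq \nabla_w$ and $\Delta_v * \Delta_w \simeq \Delta_{vw}$ for all $v$ and $w$. By Lemma \ref{Flags}\eqref{Flags1}, $\cH_Q$ is a $W$-graded monoidal category, whose $w$-component is the copy of $\Perf(Q)$ generated by $\Delta_w$.

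\subsection{Soergel bimodules}
Now let $k = \bZ$. Let $\cA$ be the ordinary category of $R$-bimodules $M$, finitely generated projective on the right, equipped with a decomposition
\[M \otimes_R Q = \bigoplus_{w \in W} M_w \qquad \text{such that } rm = m\, w^{-1}(r) \text{ for } m \in M_w.\]
Morphisms must respect the decomposition, and $\cA$ is monoidal under $\otimes_R$. Put
\[B_s \coloneqq \{(a,b) \in R_1 \oplus R_s : a \equiv b \bmod (1 - e^{\alpha_s})\}.\]
Let $\SBim \subset \cA$ consist of summands of finite sums of products of the $B_s$. If the simple root $\Lambda \to \bZ$ is surjective, then $B_s \simeq R \otimes_{R^s} R$.

\begin{theorem}\label{Struktursatz}
Let $\cH$ be a universal Hecke category over $\bZ$ with a Soergel object. Then $\bV$ induces monoidal equivalences $\Tilt \simeq \SBim$ and $\cH \simeq \Ch^b(\SBim)$. They send $\Xi_s \to \un$ to the projection $B_s \to R_1$.
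\end{theorem}
\begin{proof}
Let $\cF \subset \cH$ be the additive monoidal subcategory generated by the $\Xi_s$ and their duals. For $X \in \cF$, the bimodule $\bV(X)$ is discrete and right free by Lemma \ref{Flags}\eqref{Flags2}. The functor $\bV(-) \otimes_R Q$ factors through $\cH_Q$. So the grading of \ref{Generic} lifts $\bV$ to a monoidal functor $\cF \to \cA$.

Applying $\bV$ to \ref{H2} gives a surjection $R_s \to R/(1 - e^{\alpha_s}) = \bZ[\Lambda/\alpha_s]$, which sends $1$ to a unit. The coroot $\alpha_s$ pairs to $2$ with a root, so $\Lambda/\alpha_s$ is $\bZ^n$ or $\bZ^n \times \bZ/2$. In both cases every unit of the group ring has the form $\pm e^\lambda$. (In the second case, evaluate at the two characters of $\bZ/2$ and compare modulo $2$.) Thus the unit lifts to a unit of $R$, and $\bV(\Xi_s) \simeq B_s$ compatibly with the maps to $R_1$.

It remains to show that $\Hom^0(X,Y) \to \Hom_\cA(\bV X, \bV Y)$ is bijective when $X$ and $Y$ are products of the $\Xi_s$. Monoidal functors preserve duals. So we may replace $(X,Y)$ by $(Y^\vee * X, \un)$, and assume that $X \in \cF$ and $Y = \un$.

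Since $\Hom^0(\Delta_w, \un[1]) = 0$ for all $w$, the standard filtration can be rearranged into a triangle $X' \to X \to \un^{\oplus n}$ with $X'$ filtered by $\Delta_w$ for $w \neq 1$. Hence $\Hom^0(X, \un) = R^n$ by \ref{H1}. There is also an exact sequence
\[0 \to \bV X' \to \bV X \to R^n \to 0,\]
and $\bV X'$ has no generic component in degree $1 \in W$. As $R$ is torsion free, every morphism $\bV X \to R_1$ in $\cA$ kills $\bV X'$. So $\Hom_\cA(\bV X, R_1) = R^n$ as well. Finally apply Lemma \ref{Weights}\eqref{W2}.
\end{proof}

\subsection{Parabolic systems}\label{System}
Return to general $k$. On each side we will have ambient stable categories $\cD_{I,J}$ with an associative unital convolution $\cD_{I,J} \times \cD_{J,J'} \to \cD_{I,J'}$. We will find a universal Hecke category $\cH \subset \cD_{\es,\es}$ with a Soergel object $\chi$. We will also find objects $\pi_I \in \cD_{I,\es}$ and $\pi_I^\vee \in \cD_{\es,I}$, with $\pi_\es = \pi_\es^\vee = \un$, that satisfy the following.
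\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\pi_I^\vee$ is left adjoint to $\pi_I$, with counit $\varepsilon \colon \pi_I^\vee * \pi_I \to \un$.
\item\label{P2} The coalgebra $\Xi_I \coloneqq \pi_I^\vee * \pi_I$ lies in $\cH_I$.
\item\label{P3} The subcategories generated by $\pi_I$ and by $\chi$ are equivalent as right $\cH_I$-modules, by a functor sending $\pi_I$ to $\chi$.
\end{enumerate}
Let $\cC_{I,J} \subset \cD_{I,J}$ be generated by the objects $\pi_I * X * \pi_J^\vee$ with $X \in \cH$. These subcategories are closed under convolution by \ref{P2}. By \ref{P1},
\beq\label{ParHom} \Hom(\pi_I * X * \pi_J^\vee, \ \pi_I * Y * \pi_J^\vee) \simeq \Hom(\Xi_I * X * \Xi_J, \ Y). \eeq

To check \ref{P1} it suffices to give $\varepsilon$ such that the induced map
\beq\label{AdjCriterion} \Hom(K, \pi_I * X) \to \Hom(\pi_I^\vee * K, X) \eeq
is an isomorphism for all $J$, all $K \in \cD_{I,J}$ and all $X \in \cD_{\es,J}$. Indeed, take $K$ to be the unit of $\cD_{I,I}$ and $X = \pi_I^\vee$. The preimage $\eta$ of the identity satisfies one triangle identity by construction. The other follows from injectivity of \eqref{AdjCriterion} for $K = \pi_I$ and $X = \un$.

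\section{Whittaker sheaves}

Here we construct the parabolic system $\cW_{I,J}$.

We use all sheaves of $k$-modules in the analytic topology, with the six operations of \cite{Vo}. For Kac--Moody groups see \cite{Ku} and \cite[\S 2]{EE1}. Call a sheaf \emph{invariant} under a connected Lie group if it is locally constant along the orbits. For a contractible group this is the same as equivariance. In that case convolution with the dualizing sheaf is the left adjoint $\Av_!$ to the inclusion of invariant sheaves. For $B$ we apply this to its universal cover.

Write $P_I = L_I \ltimes N^I$, and let $N_I$ and $N_I^-$ be the standard maximal unipotent subgroups of $L_I$. Let $N_s$ and $N_s^-$ be the simple root subgroups. Fix a normal subgroup $N_0 \subset B$ of finite codimension that lies in every $N^I$. If $G$ is reductive then $N_0 = 1$.

Let $\cD$ be the category of $N_0$-invariant sheaves on $G/N_0$ that are supported on finitely many double cosets of $B$. It is monoidal under $!$-convolution. We also convolve on the left with sheaves on finite dimensional subsets of $G$.

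\subsection{The monodromic Hecke category}
Let $e_\es \in \cD$ be the $B$-average of the unit, a shift of the universal local system on $B/N_0$. Then $e_\es \cD e_\es$ is the monoidal category of $B$-invariant sheaves on $G/N$, with unit $\un = e_\es$. Let $\Delta_w$ be the extension by zero of the universal local system on $B\dot wB$, shifted by $\ell(w)$ relative to $\un$. Let $\cH$ be generated by the $\Delta_w$. It consists of the objects with perfect stalks over $R$, and is the category of \cite{Tay, EE1}.

The calculations below are those of \cite{Tay}. We repeat them because we allow all root data and all coefficients.

\begin{proposition}\label{MonHecke}
$\cH$ is a universal Hecke category.
\end{proposition}
\begin{proof}
Pushforward along $B/N_0 \to T$ identifies the objects supported on $B$ with local systems on $T$ under convolution. This is the monoidal category $\Mod(R)$, so $\End(\un) \simeq R$. Likewise pushforward along $B \dot s B/N_0 \to T\dot s$ identifies the invariant sheaves on that cell with local systems on $T \dot s$, as a bimodule. Since $\dot s$ conjugates $T$ by $s$, this gives \ref{H3}. Axiom \ref{H1} follows from adjunction and the isomorphisms $B\dot vB \times^B B\dot wB \simeq B\dot v\dot wB$.

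Let $\nabla_s$ be the $*$-extension corresponding to $\Delta_s$. By the Bruhat decomposition in $\SL(2)$, its restriction to the line $N_s^-$ is the $*$-extension of a rank one local system of $R$-modules on $N_s^- - \{1\}$, with monodromy $e^{\pm\alpha_s}$. Its stalk at the origin gives the triangle in \ref{H2}.

We have $\Delta_s * \nabla_s \simeq k_{N_s \dot s}[1] * \nabla_s$. The stalk at $\dot s$ is $\Gamma_c(N_s^-, \nabla_s)[1]$, which vanishes because $\Gamma_c([0,\infty), k) \simeq 0$. The stalk at $1$ is $\Gamma_c(N_s, k)[1] \otimes (\nabla_s)_{\dot s^{-1}}$, which is the stalk of $\un$. Hence $\Delta_s * \nabla_s \simeq \un$. Inversion on $G$ gives $\nabla_s * \Delta_s \simeq \un$.
\end{proof}

\subsection{Whittaker idempotents}
Let $\psi \colon N^- \to \bR$ be the real part of the sum of the simple root coordinates. For $I \neq \es$ put $U_I \coloneqq N_I^- \ltimes N^I$, and pull back $\psi$ along $U_I \to N_I^-$. The sum of the positive coroots of $L_I$ defines a subgroup $\bR_{>0} \subset T$, whose conjugation action rescales $\psi$. Put
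\[U_I' \coloneqq \ker(\psi|_{U_I}) \rtimes \bR_{>0}.\]

Choose a one-parameter subgroup $n \colon \bR \to N_I^-$ with $\psi(n(t)) = t$. For an interval $A \subset \bR$, let $k_A$ be the constant sheaf on $n(A)$. Half-open intervals have no compactly supported cohomology, so
\beq\label{HalfLines} k_{(0,\infty)} * k_{[0,\infty)} \simeq k_{(-\infty,0]} * k_{[0,\infty)} \simeq k_\bR * k_{[0,\infty)} \simeq 0. \eeq

Call a sheaf $K$ on $G/N_0$ \emph{$I$-Whittaker} if it is $U_I'$-invariant and $k_{(0,\infty)} * K \simeq 0$. The last condition says that $k_{[0,\infty)} * K \to K$ is an isomorphism. By \eqref{HalfLines} an $I$-Whittaker sheaf $K$ has vanishing average along $n(\bR)$. Hence
\beq\label{Orthogonal} \Hom(K, K') \simeq 0 \qquad \text{whenever } K' \text{ is } N_I^-\text{-invariant}. \eeq

Let $e_I \in \cD$ be the constant sheaf on $\{ua : u \in U_I,\ a \in \bR_{>0},\ \psi(u) \geq 0\}/N_0$, shifted by the real dimension of $U_I'/N_0$. Then $e_I * K \simeq k_{[0,\infty)} * \Av_{U_I'!} K$. There are natural maps $\delta \to \Av_{U_I'!}\delta \leftarrow e_I$, where $\delta$ is the unit of $\cD$. By \eqref{HalfLines} both become isomorphisms after convolving with $e_I$ on either side. Thus $e_I \cD$ is the category of $I$-Whittaker sheaves in $\cD$. The categories $\cD_{I,J} \coloneqq e_I \cD e_J$ have an associative convolution with units $e_I$.

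\begin{definition}\label{DefW}
Let $C_I \coloneqq \{u \in N_I^- : \psi(u) \geq 0\}$, and put
\[\pi_I \coloneqq k_{C_I} * e_\es, \qquad \pi_I^\vee \coloneqq e_\es * e_I.\]
Up to a shift $\pi_I$ is $e_I * e_\es$, so it lies in $\cD_{I,\es}$. Let $\cW_{I,J} \subset e_I \cD e_J$ be generated by $\pi_I * \cH * \pi_J^\vee$.
\end{definition}

The one-sided categories have the following intrinsic description. The two-sided ones will turn out to be all the $\cH$-linear functors between them, see \ref{Criterion}.

\begin{lemma}\label{Orbits}
Let $I \neq \es$.
\begin{enumerate}
\item\label{O1} Objects of $\cD_{I,\es}$ vanish on $U_I \dot w B$ unless $w$ is minimal in $W_I w$.
\item\label{O2} For minimal $w$, the $I$-Whittaker right $B$-invariant sheaves on $U_I \dot w B$ form a copy of $\Mod(R)$. The equivalence is the stalk at $\dot w$, and $\pi_I * \Delta_w$ is free of rank one up to shift.
\item\label{O3} $\pi_I * \Delta_s \simeq \pi_I$ for $s \in I$.
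\end{enumerate}
Therefore $\cW_{I,\es}$ consists of the objects of $\cD_{I,\es}$ with perfect stalks over $R$.
\end{lemma}
\begin{proof}
Suppose $sw < w$ for some $s \in I$. Then $N_s^-$ fixes $\dot w tN$ for all $t \in T$. So $\ker\psi$ is transitive on each $U_I$-orbit in $U_I \dot w B/N$, and the restriction of a Whittaker sheaf is $U_I$-invariant. It vanishes because $k_{[0,\infty)}$ kills invariant sheaves. This proves \eqref{O1}.

If $w$ is minimal then $U_I \dot w B/N \simeq N_I^- \times B\dot wB/N$. The fibers of the natural map to $\bR \times T$ are the orbits of $\ker\psi$, which are contractible. So a sheaf as in \eqref{O2} is a sheaf $K$ of $R$-modules on $\bR$, locally constant away from $0$. The remaining condition is $\Gamma_c((-\infty,t), K) \simeq 0$ for all $t$. This says exactly that $K$ is the constant sheaf $K_0$ on $[0,\infty)$.

For \eqref{O3}, both sides are supported on $P_I$, so it suffices to compare stalks at $1$. We have $N_I^- \cap B\dot sB = N_s^- - \{1\}$. So the stalk of $\pi_I * \Delta_s$ is the compactly supported cohomology of $\Delta_s$ on a closed half-plane minus the origin. This space is $[0,1] \times \bR$, so the result is the stalk of $\un$, which is also that of $\pi_I$.

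The last assertion follows by filtering by orbits.
\end{proof}

\subsection{Cleanness}
Restriction to $1 \in C_I$ gives a map $\pi_I \to e_\es$. Averaging it along $B$ gives $\varepsilon \colon \pi_I^\vee * \pi_I \to \un$. For $K \in e_I\cD$ and $X \in e_\es \cD$ we have $\Hom(\pi_I^\vee * K, X) \simeq \Hom(K,X)$. So by \eqref{AdjCriterion} the next proposition implies \ref{P1}.

\begin{proposition}\label{Clean}
Let $K \in e_I \cD$ and $X \in e_\es\cD$. Then $\Hom(K, \pi_I * X) \to \Hom(K, X)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $a \colon N_I^- \times G/N_0 \to G/N_0$ be the action map. The map in question factors as
\[\Hom(K, a_!(k_{C_I} \boxtimes X)) \to \Hom(K, a_*(k_{C_I} \boxtimes X)) \to \Hom(K,X).\]

For the first arrow, let $T_{>0} \subset T$ be the identity component of the real points, and put $B' \coloneqq T_{>0} N_I$. This group is contractible and $L_I/B'$ is compact. So $a$ is a locally closed embedding $j$ followed by the proper map $L_I \times^{B'} G/N_0 \to G/N_0$. Let $K'$ be the cone of $j_!(k_{C_I} \boxtimes X) \to j_*(k_{C_I} \boxtimes X)$. By \eqref{Orthogonal} it suffices to show that $K'$ is $N_I^-$-invariant.

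Pull back to $L_I \times G/N_0$. Since $X$ is $B'$-invariant, $K'$ becomes the cone between the two extensions of $k_{C_I B'} \boxtimes X$ from $N_I^- B' \times G/N_0$. It is therefore invariant under $\ker(\psi|_{N_I^-}) \times N_I$, acting on the factor $L_I$ alone by left and right translation. It vanishes over the big cell $N_I^- T N_I$. At a point $l$ of any other Bruhat cell, $N_I^- \cap l N_I l^{-1}$ contains an $N_I^-$-conjugate of some $N_s^-$, on which $\psi$ is nonzero. So the orbit of $l$ under $\ker(\psi|_{N_I^-}) \times N_I$ is its whole orbit under $N_I^- \times N_I$. This proves the invariance.

For the second arrow, write $N_I^- = \ker(\psi) \cdot n(\bR)$. Both $a^*K$ and $k_{C_I} \boxtimes X$ are constant along the contractible first factor. So we may replace $N_I^-$ by $\bR$, and the fiber of the arrow is $\Hom(a^*K, k_{(0,\infty)} \boxtimes X)$. Let $p \colon \bR \times G/N_0 \to G/N_0$ be the projection. Then $k_{(0,\infty)} \boxtimes X \simeq \underline{\Hom}(k_{[0,\infty)}, p^!X)[-1]$, so the fiber is
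\[\Hom(p_!(k_{[0,\infty)} \otimes a^*K), X)[-1] \simeq \Hom(k_{(-\infty,0]} * K, X)[-1].\]
This vanishes by \eqref{HalfLines}.
\end{proof}

\subsection{The big tilting sheaves}
We check \ref{P2}. The sheaf $\Xi_I \simeq \Av_{B!}\pi_I$ is supported on $P_I$, and its restriction to $B$ is $\un$. Let $X \in \cD_{\es,\es}$. By base change, the restriction of $X * \Delta_{w^{-1}}$ to $B$ depends only on $X|_{B\dot wB}$. It does so through an equivalence that sends $\Delta_w$ to $\un$. For $w \in W_I$ we have $\Xi_I * \Delta_{w^{-1}} \simeq \Xi_I$ by Lemma \ref{Orbits}\eqref{O3}. Hence $\Xi_I$ has a standard filtration in which each $\Delta_w$ with $w \in W_I$ appears once.

If $G$ is reductive, $\Hom(\Xi_S, X) \simeq \Hom(\pi_S, X)$ is given by sections supported in $\{\psi \geq 0\}$. These compute vanishing cycles by \cite[Exercise VIII.13]{KS}. So $\Xi_S$ is the big tilting sheaf of \cite{Tay}.

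\subsection{Soergel's functor}\label{SoergelObject}
Let $\chi$ be the extension by zero of $k_{\{\psi \geq 0\}} \boxtimes e_\es$ from the big cell $N^- \times B/N_0$. If $W$ is infinite, $\chi$ has unbounded support. We regard it as a compatible system of sheaves on the closed finite unions of Bruhat cells, under $*$-restriction. The category of such systems is a right $\cH$-module. Put $\bV \coloneqq \Hom(\chi, \chi * -)$. This is a version of the Whittaker functional of \cite{LNY, Tay, EE1}.

\begin{proposition}
The sheaf $\chi$ is a Soergel object, and \ref{P3} holds.
\end{proposition}
\begin{proof}
The group $\bR_{>0}$ acts on $G$ by automorphisms that fix $T$ and rescale all the $N_s^-$ equally. This action exists whether or not it is inner. It contracts the part of $\{\psi \geq 0\}$ in any closed finite union of Schubert cells to a point. Hence $\End(\chi) \simeq \End(e_\es) \simeq R$.

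Let $I \neq \es$, and write $N^- = N^{-,I} \rtimes N_I^-$. The map
\[N^{-,I} \times P_I/N_0 \to G/N_0, \qquad (v, p) \mapsto v \, n(-\psi(v)) \, p\]
is an open embedding that commutes with right multiplication by $P_I$. Let $\Phi(K)$ be the extension by zero of $k_{N^{-,I}} \boxtimes K$. The functor $\Phi$ is right $\cH_I$-linear. It sends $\pi_I$ to $\chi$, because $\psi(v\,n(-\psi(v))\,u) = \psi(u)$ for $u \in N_I^-$. Both objects have endomorphisms $R$, acting by right monodromy. With Lemma \ref{Orbits}\eqref{O3} this proves \ref{P3}. Taking $I = \{s\}$ gives $\chi * \Delta_s \simeq \chi$.
\end{proof}

Finally, \eqref{ParHom} and Lemma \ref{Flags}\eqref{Flags1} show that the formation of $\cW_{I,J}$ commutes with extension of the coefficients $k$.

\section{K-motives}

Here we check that $\cK_{I,J}$ is also a parabolic system.

Let $\DK$ denote unreduced K-motives, that is, modules over the K-theory spectrum in the equivariant motivic category of \cite{Ho1, Ho2}. These categories are $\bK(F)$-linear. They have six operations for quasi-projective maps of quotient stacks, with base change and localization. The formalism extends to the stacks $\check P_I \backslash \check G/\check P_J$ and gives their convolution \cite{EE1, EE2}. These constructions do not depend on the root datum. We use the following properties, which are recalled in \cite[\S 3]{EE1} and \cite[\S 2]{EE2}.
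\begin{enumerate}
\item[-] The endomorphisms of the constant motive on a stack are its homotopy K-theory.
\item[-] Pullback along an affine bundle is fully faithful.
\item[-] For a smooth map $f^! \simeq f^*$. For a closed embedding $i$ of smooth stacks $i^!1 \simeq 1$. The resulting Gysin maps are the pushforwards in K-theory.
\end{enumerate}

\begin{definition}\label{DefK}
Let $\Delta_w$ be the extension by zero of the constant motive on $\check B \backslash \check B \dot w \check B/\check B$. For $k = \bK(F)$, let $\cK_{I,J} \subset \DK(\check P_I \backslash \check G/\check P_J)$ be generated by the pushforwards of the $\Delta_w$. For other $k$, extend scalars.
\end{definition}

For $k = \bZ$ and $I = J = \es$ this is the category of \cite{EE1}. Under the hypotheses of \cite{EE2}, it is their parabolic Hecke category for all $I$ and $J$. Indeed they show that the constant motive on $\pt/\check B$ then pushes forward to a sum of constant motives on $\pt/\check P_I$, and this applies on each stratum.

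Let $\pi_I$ and $\pi_I^\vee$ be the constant motives on $\check P_I \backslash \check P_I/\check B$ and $\check B \backslash \check P_I/\check P_I$. The functor $X \mapsto \pi_I * X * \pi_J^\vee$ is the pushforward used in the definition.

\begin{proposition}\label{MotSystem}
The categories $\cK_{I,J}$ form a parabolic system. Moreover $\Xi_I$ is tilting, and the unit of $\DK(\check P_I \backslash \check G/\check P_I)$ is a retract of $\pi_I * \pi_I^\vee$.
\end{proposition}
\begin{proof}
It suffices to take $k = \bK(F)$. On the closed stratum, convolution is the tensor product. So $\End(\un) \simeq \bK(\pt/\check T) \simeq k[\Lambda]$ as $E_\infty$-algebras. On the stratum of $s$, the two actions of $\End(\un)$ come from two maps to $\pt/\check T$ that differ by $s$. This gives \ref{H3}. Axiom \ref{H1} follows as in Proposition \ref{MonHecke}.

Let $\nabla_s$ be the $*$-extension of the constant motive. Its stalk at the closed point of $\check P_s/\check B \simeq \mathbf{P}^1$ is the cone of the Euler class $1 - e^{\pm\alpha_s}$, which gives the triangle in \ref{H2}. We compute the stalks of $\Delta_s * \nabla_s$ at the two $\check T$-fixed points by base change. At $1$ we integrate the constant motive over an affine line, and obtain the constant motive. At $\dot s$ we obtain the fiber of the restriction map from the cohomology of an affine line to that of its origin, which is zero. So $\Delta_s * \nabla_s \simeq \un$, and symmetrically $\nabla_s * \Delta_s \simeq \un$.

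The Hecke category acts on $\DK(\pt/\check B)$ on the right, through the two projections from $\check B \backslash \check G/\check B$. The constant motive $\chi$ is a Soergel object by homotopy invariance. Property \ref{P3} is the identification $\check P_I \backslash \check P_I/\check B = \pt/\check B$.

Let $q \colon \check B \backslash \check G/\check P_J \to \check P_I \backslash \check G/\check P_J$ be the projection, which is smooth and proper. Then $\pi_I * - \simeq q_*$ and $\pi_I^\vee * - \simeq q^*$. The object $\Xi_I$ is the constant motive on $\check P_I/\check B$. By proper base change, the counit $q^*q_* \to \id$ is convolution with the restriction map $\Xi_I \to \un$. This gives \eqref{AdjCriterion}, hence \ref{P1}.

The Bruhat cells give $\Xi_I$ a standard filtration, hence \ref{P2}. By smoothness $\Hom(\Delta_w, \Xi_I)$ is $R$ for $w \in W_I$, and it is $0$ otherwise. So $\Xi_I$ is tilting by Lemmas \ref{Flags} and \ref{Weights}\eqref{W1}.

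Finally $\pi_I * \pi_I^\vee$ is the pushforward of the constant motive along $\pt/\check B \to \pt/\check P_I$. The composite of the pullback and Gysin maps $1 \to \pi_I * \pi_I^\vee \to 1$ is the class of $R\Gamma(\check P_I/\check B, \mathscr{O})$. This class is $1$.
\end{proof}

\section{Parabolic Koszul duality}

Here we prove case \ref{CaseA}. We first reduce to the one-sided categories, and then match the coalgebras that define them.

\begin{proposition}\label{Morita}
In a parabolic system, convolution gives fully faithful functors
\[\cC_{I,J} \to \Fun_\cH(\cC_{J,\es}, \cC_{I,\es}).\]
They are equivalences if, for each $I$, the identity of $\cC_{I,\es}$ is a retract of the $\cH$-linear functor $\pi_I * \pi_I^\vee * -$.
\end{proposition}
\begin{proof}
By \ref{P1}, the $\cH$-linear functor $\pi_I \colon \cH \to \cC_{I,\es}$ has the $\cH$-linear left adjoint $\pi_I^\vee$. So for $\Psi \in \Fun_\cH(\cC_{J,\es}, \cC_{I,\es})$ and $Y \in \cH = \Fun_\cH(\cH,\cH)$ we have
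\[\Hom(\Psi, \pi_I Y \pi_J^\vee) \simeq \Hom_\cH(\pi_I^\vee \Psi \pi_J, Y).\]
The same formula computes maps in $\cC_{I,J}$, which proves full faithfulness. Under the last hypothesis, any $\Psi$ is a retract of $\pi_I(\pi_I^\vee \Psi \pi_J)\pi_J^\vee$.
\end{proof}

\subsection{Reduction to one-sided categories}\label{Criterion}
Suppose we are given a monoidal equivalence $\cW_{\es,\es} \simeq \cK_{\es,\es}$, and compatible equivalences of right modules $\cW_{I,\es} \simeq \cK_{I,\es}$ that preserve $\pi_I$. They also preserve the left adjoints $\pi_I^\vee$, and hence $\Xi_I$.

The last hypothesis of Proposition \ref{Morita} holds for $\cK$ by Proposition \ref{MotSystem}. Therefore it holds for $\cW$. So both $\bigoplus \cW_{I,J}$ and $\bigoplus \cK_{I,J}$ are identified, compatibly with convolution, with the monoidal category
\[\End_\cH\Big(\bigoplus_I \cK_{I,\es}\Big).\]
In particular $\bigoplus\cW_{I,J}$ has a unit. To prove Theorem \ref{Main} it is thus enough to construct such data, matching the $\Delta_w$.

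\subsection{Proof of Theorem \ref{Main}, case \ref{CaseA}}\label{ProofA}
By extension of scalars we may assume $k = \bZ$. Applying Theorem \ref{Struktursatz} to both sides gives a monoidal equivalence
\[\Theta \colon \cW_{\es,\es} \simeq \Ch^b(\SBim) \simeq \cK_{\es,\es}.\]
It is the identity on $\End(\un)$. It preserves $\Xi_s \to \un$, and therefore the $\Delta_w$ and $\cH_I$. By construction there is an isomorphism of exact functors $\bV \circ \Theta \simeq \bV$ that is monoidal on tilting objects.

On either side, \ref{P1} and \ref{P3} give
\[\Hom(\Xi_I, X) \simeq \Hom(\pi_I, \pi_I * X) \simeq \bV(X) \qquad \text{for } X \in \cH_I.\]
By the Yoneda lemma $\Theta(\Xi_I) \simeq \Xi_I$, compatibly with the universal elements $\xi \in \bV(\Xi_I)$. In particular the sheaf $\Xi_I$ is tilting, by Proposition \ref{MotSystem}.

The universal element is $\xi = \eta * \pi_I \colon \pi_I \to \pi_I * \Xi_I$, where $\eta$ is the unit of \ref{P1}. The counit of $\Xi_I$ is the map classifying $1 \in \bV(\un)$. The comultiplication $\pi_I^\vee * \eta * \pi_I$ is the map classifying
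\[(\xi * \Xi_I) \circ \xi = \xi \otimes \xi \ \in\ \bV(\Xi_I) \otimes_R \bV(\Xi_I) \simeq \bV(\Xi_I * \Xi_I).\]
So $\Theta(\Xi_I) \simeq \Xi_I$ is an isomorphism of coalgebras in the ordinary monoidal category $\Tilt$.

On either side, let $\cT_I \subset \cC_{I,\es}$ consist of summands of the objects $\pi_I * X$ with $X \in \Tilt$. It generates $\cC_{I,\es}$. By \eqref{ParHom} its mapping spectra are discrete. As a right $\Tilt$-module, it is the idempotent completion of the co-Kleisli category of the comonad $\Xi_I * -$ on $\Tilt$. Therefore $\Theta$ identifies the two versions of $\cT_I$, preserving $\pi_I$. Lemma \ref{Weights}\eqref{W2} extends this to an equivalence of modules $\cW_{I,\es} \simeq \cK_{I,\es}$. Now apply \ref{Criterion}. \qed

\section{The center of the Hecke category}

Here we calculate the groups that will contain the obstructions to lifting $\Theta$. In this section $G$ is reductive, $k = \bZ[1/|W|]$, and $\cH = \cW_{\es,\es}$.

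Let $\hH$ be the ind-completion of $\cH$, and let $\hH_T \simeq \Mod(R)$ be the subcategory generated by the unit. The category $\hH$ is rigid, so continuous adjoints of $\hH$-bilinear functors are bilinear. Define the center and the centralizer of the torus,
\[\cZ \coloneqq \Fun_{\hH\text{-}\hH}(\hH, \hH), \qquad \cZ_T \coloneqq \Fun_{\hH\text{-}\hH}(\hH \otimes_{\hH_T} \hH, \hH) \simeq \Fun_{\hH_T\text{-}\hH_T}(\hH_T, \hH).\]
The center is braided monoidal, and its forgetful functor to $\hH$ is monoidal and conservative. Restriction $\cZ \to \cZ_T$ is precomposition with the multiplication $\mu \colon \hH \otimes_{\hH_T} \hH \to \hH$.

The monoidal category $\hH_T$ is the linearization of the group $T \simeq B\Lambda$. So $\cZ_T$ is the category of homotopy invariants for the conjugation action of $T$, and
\beq\label{hT} \Hom_{\cZ_T}(X,Y) \simeq \Hom_{\hH}(X,Y)^{hT}. \eeq
For an ordinary $k$-module $M$ put
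\[Z(M) \coloneqq \Hom_\cZ(\un, \un \otimes M), \qquad Z_T(M) \coloneqq \Hom_{\cZ_T}(\un, \un \otimes M).\]
By \eqref{hT} we have $H^*Z_T(M) \simeq H^*(BT; R \otimes M)$. The Weyl group acts on this through $\Lambda$.

\begin{proposition}\label{Center}
Restriction identifies $H^*Z(M)$ with the $W$-invariants in $H^*Z_T(M)$.
\end{proposition}

Let $\mu^R$ be the right adjoint of $\mu$. Precomposition with $\mu^R$ is left adjoint to restriction. It sends the unit of $\cZ_T$ to the coalgebra $E \coloneqq \mu\mu^R \in \cZ$. Thus
\[Z_T(M) \simeq \Hom_\cZ(E, \un \otimes M),\]
and restriction is precomposition with the counit $\epsilon \colon E \to \un$. We first establish two properties of $E$.

\begin{lemma}\label{Mackey}
The underlying object $E(\un) \in \hH$ has a finite filtration with graded pieces $\nabla_w * \nabla_{w^{-1}}$ for $w \in W$. The right $R$-module $\pi_0\End_\cZ(E)$ is free of rank $|W|$.
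\end{lemma}
\begin{proof}
By considering supports, $\Hom(\Delta_v, \Delta_w) \simeq 0$ unless $v \leq w$. So the objects $\Delta_v \boxtimes \Delta_u$ form a full exceptional collection over $R$ in $\hH \otimes_{\hH_T} \hH$. The dual collection is $\nabla_v \boxtimes \nabla_u$. Hence any object $X$ has a finite filtration with graded pieces $(\nabla_v \boxtimes \nabla_u) \otimes_R \Hom(\Delta_v \boxtimes \Delta_u, X)$.

For $X = \mu^R(\un)$ the multiplicity is $\Hom(\Delta_v * \Delta_u, \un) \simeq \Hom(\Delta_v, \nabla_{u^{-1}})$. This is free of rank one if $vu = 1$, and zero otherwise. Applying $\mu$ gives the filtration.

Next $\Hom(\un, \nabla_w * \nabla_{w^{-1}}) \simeq \Hom(\Delta_{w^{-1}}, \nabla_{w^{-1}})$ is free of rank one. So $\Hom(\un, E(\un))$ is discrete and free of rank $|W|$. By adjunction and \eqref{hT}, it equals $\pi_0\End_\cZ(E)$.
\end{proof}

\begin{lemma}\label{Transfer}
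The counit $\epsilon \colon E \to \un$ has a section in $\cZ$.
\end{lemma}
\begin{proof}
By Lemma \ref{Mackey} the object $E(\un)$ is dualizable. So by rigidity $E$ is dualizable in $\cZ$. Use coevaluation, comultiplication, the braiding, and evaluation to define
\[\tau \colon \un \to E * E^\vee \to E * E * E^\vee \to E * E^\vee * E \to E.\]
By the counit axiom, $\epsilon\tau$ is the composite $\un \to E * E^\vee \to E^\vee * E \to \un$. We claim that its image in $\End_\cH(\un) = R$ is $|W|$.

This can be checked in the category $\cH_Q$ of \ref{Generic}. There each $\nabla_w * \nabla_{w^{-1}}$ is the unit. The unit has no self-extensions, so $E(\un)$ and $E^\vee(\un)$ become sums of $|W|$ copies of it. The middle map is the half-braiding $E(\un) * Y \to Y * E(\un)$ at $Y = E^\vee(\un)$. The half-braiding descends to $\cH_Q$, is natural in $Y$, and is the identity for $Y = \un$. So for a sum of units it is the usual flip, and the composite is the rank $|W|$.

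Since $|W|$ is invertible and the forgetful functor is conservative, $\epsilon\tau$ is an isomorphism.
\end{proof}

\subsection{Proof of Proposition \ref{Center}}
Let $\tau$ be a section of $\epsilon$. Its existence shows that restriction is injective. The image consists of the classes $a \colon E \to \un \otimes M[i]$ with $a \circ f = a$, where $f \coloneqq \tau\epsilon \in \pi_0\End(E)$.

The invertible object $\Delta_w$ normalizes $\hH_T$. So the formula $X \boxtimes Y \mapsto (X * \Delta_w) \boxtimes (\Delta_w^{-1} * Y)$ defines a bilinear autoequivalence $\theta_w$ of $\hH \otimes_{\hH_T} \hH$, with $\mu\theta_w \simeq \mu$. It induces an automorphism $c_w$ of $E = \mu\mu^R$. Precomposition with $\theta_w$ acts on $\cZ_T$ as conjugation by $\Delta_w$. So by \ref{H3}, precomposition with $c_w$ is the action of $w$ on $H^*Z_T(M)$. The class $\epsilon$ corresponds to $1 \in R = H^0Z_T(k)$, so $\epsilon c_w = \epsilon$. Hence the image of restriction is invariant.

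Conversely, for $r_w \in R$ the endomorphism $\sum c_w r_w$ acts on $H^0Z_T(k) = R$ by $a \mapsto \sum w(a) r_w$. The Weyl group acts faithfully on $\Lambda$, and hence on the domain $\bF_p[\Lambda]$. By Dedekind's lemma, the $c_w$ are therefore linearly independent over $R/p$ in $\pi_0\End(E)/p$, for every prime $p \nmid |W|$.

Let $d \in R$ be their determinant with respect to a basis, which exists by Lemma \ref{Mackey}. Then $d$ is nonzero modulo every such $p$. So $d$ acts injectively on $R \otimes M$ for every $M$, by reduction to $M = k$ and $M = \bF_p$. Hence it acts injectively on $H^*Z_T(M)$.

By Cramer's rule, $fd = \sum c_w r_w$ for some $r_w \in R$. Any invariant class $a$ therefore satisfies
\[(a \circ f)\, d = a \sum_w r_w.\]
Taking $M = k$ and $a = \epsilon$ gives $\sum r_w = d$. Thus $(a \circ f - a)\,d = 0$ for every invariant $a$, and so $a \circ f = a$. \qed

\section{Unreducing Koszul duality}

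Here we prove case \ref{CaseB}, and then the Endomorphismensatz. By extension of scalars we may assume $k = \bK(F)[1/|W|]$. Put $k_n \coloneqq \tau_{\leq n} k$, so that $k_0 = \bZ[1/|W|]$. The equivalence $\Theta$ of \ref{ProofA} identifies the reductions of $\cW_{\es,\es}$ and $\cK_{\es,\es}$ with the category $\cH$ of the previous section.

\subsection{Spaces of lifts}\label{Lifts}
Let $k'$ be a connective $k$-algebra with $\pi_0 k' = k_0$. Let $\cL(k')$ be the space of $k$-linear monoidal functors $\cW_{\es,\es} \to \cK_{\es,\es} \otimes_k k'$ with an identification of the reduction with $\Theta$. By Lemma \ref{Weights}\eqref{W3}, such a functor preserves tilting objects and becomes an equivalence after extending scalars to $k'$. It preserves $\Xi_s \to \un$ up to isomorphism, and hence $\Delta_s$.

The homotopy category of tilting objects in $\cK_{\es,\es} \otimes_k k'$ does not depend on $k'$. Its mapping spectra are obtained by tensoring connective $k$-modules with $k'$. Therefore $\cL$ preserves pullback squares of such algebras, and $\cL(k) \simeq \varprojlim \cL(k_n)$.

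Put $M \coloneqq \pi_n k$. By \cite[\S 7.4.1]{HA}, $k_n$ is the pullback of $k_{n-1} \to k_0 \oplus M[n+1] \leftarrow k_0$. Since $\cL(k_0)$ is a point, there is a fiber sequence
\beq\label{Tower} \cL(k_n) \to \cL(k_{n-1}) \to \cL(k_0 \oplus M[n+1]). \eeq

Define $\cL_T(k')$ in the same way, using only the subcategories generated by the units. It also fits into sequences \eqref{Tower}, and there is a restriction map $r \colon \cL \to \cL_T$.

By \cite[\S 4.8.5]{HA}, $\cL_T(k')$ is the space of $E_2$-maps $k[\Lambda] \to k'[\Lambda]$ over $k$ that induce the identity on $\pi_0$. These are double loop maps from $\Lambda$ to the units of $k'[\Lambda]$. Dividing by the tautological map gives
\[\cL_T(k') \simeq \Map_*(BT, B^2\SL_1(k'[\Lambda])),\]
where $\SL_1$ is the identity component of the space of units. This is an infinite loop space, naturally in $k'$, and its homotopy groups are $k_0$-modules. The Weyl group acts on it by conjugation, through infinite loop maps.

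\begin{lemma}\label{Tangent}
For $0 \leq i \leq j$ there are isomorphisms
\[\pi_i \cL(k_0 \oplus M[j]) \simeq H^{j+2-i}Z(M) \quad \text{and} \quad \pi_i \cL_T(k_0 \oplus M[j]) \simeq H^{j+2-i}Z_T(M).\]
They identify $r$ with restriction, and the second is $W$-equivariant.
\end{lemma}
\begin{proof}
Since $\cL$ preserves pullbacks, $\cL(k_0 \oplus M[j]) \simeq \Omega^2\cL(k')$ for $k' = k_0 \oplus M[j+2]$.

A monoidal functor $\hH \to \hH \otimes k'$ is the same as a left $\hH$-action on the right $\hH \otimes k'$-module $\hH \otimes k'$, see \cite[\S 4.7.1]{HA}. So the space of monoidal functors is a fiber of the forgetful map from the space of bimodule categories to the space of right module categories. The double loop space of either one consists of the automorphisms of the identity functor. For bimodules these are the units in $\Hom_\cZ(\un, \un \otimes k')$. For right modules they are the units in $R \otimes k'$, where here $R = k_0[\Lambda]$. Passing to fibers over $k_0$ gives
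\[\cL(k_0 \oplus M[j]) \simeq \Omega^\infty\big(\fib(Z(M) \to R \otimes M)[j+2]\big).\]
As $R \otimes M$ lies in degree zero, the first formula follows. The construction is natural in the source and target monoidal categories. This gives the second formula and the compatibilities.
\end{proof}

\begin{proposition}\label{Lift}
The space $\cL(k)$ is nonempty.
\end{proposition}
\begin{proof}
We inductively construct compatible points $q_n \in \cL(k_n)$ such that $r(q_n)$ is zero in $\pi_0\cL_T(k_n)$. Their limit is a point of $\cL(k)$.

By \eqref{Tower} and Lemma \ref{Tangent}, the obstruction to lifting $q_{n-1}$ lies in $H^{n+3}Z(M)$. Its image in $H^{n+3}Z_T(M)$ is the obstruction to lifting $r(q_{n-1})$. This image is zero, because the tautological map lifts. So the obstruction vanishes by Proposition \ref{Center}. Choose a lift $q \in \cL(k_n)$.

There is an exact sequence of $k_0[W]$-modules
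\[H^{n+2}Z_T(M) \xrightarrow{\iota} \pi_0\cL_T(k_n) \to \pi_0\cL_T(k_{n-1}),\]
so $r(q) = \iota(a)$ for some $a$. The functor $q$ is monoidal and preserves $\Delta_s$, so it commutes with conjugation by $\Delta_s$. By \ref{H3} on both sides, $r(q)$ is fixed by every $s \in S$. Replacing $a$ by its average over $W$, we may therefore assume that $a$ is invariant.

By Proposition \ref{Center}, $a$ is the restriction of a class $b \in H^{n+2}Z(M)$. This group is the fundamental group of the base of \eqref{Tower}, so it acts on the set of lifts of $q_{n-1}$. Acting on $q$ by $-b$ gives a lift $q_n$ with $r(q_n) = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}, case \ref{CaseB}}
Proposition \ref{Lift} gives a monoidal equivalence $\cW_{\es,\es} \simeq \cK_{\es,\es}$ over $k$ that lifts $\Theta$ and preserves the $\Delta_w$. By \ref{Criterion} it remains to lift the equivalences of one-sided categories.

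The sheaf $\Xi_I$ is tilting because its reduction is. So by \eqref{ParHom}, Lemma \ref{Weights} applies on both sides to $\cC_{I,\es}$, with tilting objects the summands of $\pi_I * \Tilt$. Let $\cL_I(k')$ be the space of module functors $\cW_{I,\es} \to \cK_{I,\es} \otimes_k k'$ that lift the equivalence of \ref{ProofA}. As in \ref{Lifts}, $\cL_I$ preserves pullbacks and the Postnikov limit.

A loop in a space of module functors is a natural automorphism. So the obstruction at stage $n$ lies in
\[\pi_0\cL_I(k_0 \oplus M[n+1]) \simeq \pi_1\cL_I(k_0 \oplus M[n+2]) \simeq H^{n+2}\Hom(\id, \id \otimes M).\]
Here $\Hom$ is taken among $\cH$-linear endofunctors of the reduction of $\cK_{I,\es}$. By Proposition \ref{MotSystem}, $\id$ is a retract of $\pi_I\pi_I^\vee$. So by adjunction this complex is a retract of $\Hom_\cH(\Xi_I * \Xi_I, \un) \otimes M$, which lies in degree zero by Lemma \ref{Flags}\eqref{Flags3}.

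Hence all the obstructions vanish and $\cL_I(k)$ is nonempty. By Lemma \ref{Weights}\eqref{W3}, any point of it is an equivalence that preserves $\pi_I$. \qed

\subsection{Proof of Theorem \ref{Endo}}
The equivalence of Theorem \ref{Main} intertwines the two functors $\bV$. In case \ref{CaseA} this holds by construction. For reductive $G$ it holds because both functors are corepresented by $\Xi_S$.

We now calculate on the motivic side. The constant motive $1_\Sigma$ has a standard filtration, so it lies in $\cK_{\es,\es}$. If $X$ is supported on $\Sigma$ then $\bV(X) \simeq \Hom(1_\Sigma, X)$, because $\Sigma$ is proper. Thus $\bV \simeq \varinjlim_\Sigma \Hom(1_\Sigma, -)$. By the Yoneda lemma and homotopy invariance,
\[\End(\bV) \simeq \varprojlim_\Sigma \bV(1_\Sigma) \simeq \varprojlim_\Sigma \End(1_\Sigma) \simeq \varprojlim_\Sigma \big(\KH^{\check T}(\Sigma) \otimes_{\bK(F)} k\big).\]
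If $G$ is reductive, the limit is attained at the smooth variety $\Sigma = \check G/\check B$, whose homotopy K-theory is its K-theory. \qed

\begin{thebibliography}{BBM}

\bibitem[Abe]{Abe} N. Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. 157 (2021).

\bibitem[Ao]{Ao} K. Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020).

\bibitem[BBM]{BBM} R. Bezrukavnikov, A. Braverman, and I. Mirkovi\'c, \emph{Some results about geometric Whittaker model}, Adv. Math. 186 (2004).

\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem[BY]{BY} R. Bezrukavnikov and Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

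\bibitem[CHS]{CHS} R. Cass, T. van den Hove, and J. Scholbach, \emph{Exponential motives on the affine Grassmannian}, arXiv:2603.23435.

\bibitem[DT]{DT} G. Dhillon and J. Taylor, \emph{The universal monodromic Arkhipov--Bezrukavnikov equivalence}, arXiv:2501.14156.

\bibitem[Eb]{Eb} J. N. Eberhardt, \emph{K-theory Soergel bimodules}, arXiv:2208.01665.

\bibitem[EE1]{EE1} J. N. Eberhardt and A. Eteve, \emph{Universal Koszul duality for Kac--Moody groups}, arXiv:2408.14716.

\bibitem[EE2]{EE2} J. N. Eberhardt and A. Eteve, \emph{The parabolic K-motivic Hecke category}, arXiv:2511.19618.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[Fr]{Fr} J. Francis, \emph{The tangent complex and Hochschild cohomology of $E_n$-rings}, Compos. Math. 149 (2013).

\bibitem[GHS]{GHS} A. Gainutdinov, J. Haferkamp, and C. Schweigert, \emph{Davydov--Yetter cohomology, comonads and Ocneanu rigidity}, arXiv:1910.06094.

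\bibitem[GL]{GL} D. Gaitsgory and S. Lysenko, \emph{Metaplectic Whittaker category and quantum groups: the ``small'' FLE}, arXiv:1903.02279.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Ho1]{Ho1} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Ho2]{Ho2} M. Hoyois, \emph{Cdh descent in equivariant homotopy K-theory}, Doc. Math. 25 (2020).

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{$T$-equivariant K-theory of generalized flag varieties}, J. Differential Geom. 32 (1990).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.

\bibitem[LNY]{LNY} P. Li, D. Nadler, and Z. Yun, \emph{Functions on the commuting stack via Langlands duality}, Ann. of Math. 200 (2024).

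\bibitem[San]{San} C. Sandvik, \emph{A Betti geometric Casselman--Shalika equivalence}, arXiv:2604.01423.

\bibitem[Sch]{Sch} P. Scholze, \emph{Wild Betti sheaves}, arXiv:2505.24599.

\bibitem[So]{So} W. Soergel, \emph{Kategorie $\mathscr{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Sos]{Sos} V. Sosnilo, \emph{Theorem of the heart in negative K-theory for weight structures}, Doc. Math. 24 (2019).

\bibitem[Tam]{Tam} D. Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\bibitem[Tay]{Tay} J. Taylor, \emph{Universal monodromic tilting sheaves}, arXiv:2305.03033.

\bibitem[Vo]{Vo} M. Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\end{thebibliography}

\end{document}
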